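\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HSC}{\mathrm{HSC}}

\title{Holomorphic discs, RC-positivity and Schwarz's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Schwarz lemma of Xiong, Yang and Yau turns an inequality between Chern curvature tensors into an inequality between Hermitian metrics, provided that the larger tensor is RC-positive. We give a short, self-contained proof of its general form for holomorphic bundle maps. Completing a square shows that the curvature is a maximum, over holomorphic discs, of expressions \emph{linear} in the metric. The theorem then follows from the second derivative test in one complex variable. As applications, we recover the diameter and volume comparisons and two further Schwarz lemmas.
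\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Schwarz--Pick lemma, a holomorphic self-map of the unit disc does not increase Poincar\'e lengths. Ahlfors \cite{Ahl38} traced this property to negative curvature. Yau \cite{Yau78} proved the corresponding estimate for maps from complete K\"ahler manifolds with Ricci curvature bounded below into manifolds with bisectional curvature bounded above by a negative constant. Versions for the holomorphic sectional curvature are due to Chen--Cheng--Lu \cite{CCL79} and Royden \cite{Roy80}; see also Ni \cite{Ni21}.

Xiong, Yang and Yau \cite{XYY24} found a Schwarz lemma for positive curvature. It is based on Yang's notion of RC-positivity \cite{Yan18}: a Hermitian holomorphic vector bundle with Chern curvature tensor $R$ is \emph{RC-positive} if each non-zero vector $\xi$ admits a tangent direction $w$ with $R(w,\bar w,\xi,\bar\xi)>0$. The purpose of this paper is to simplify the proof of their main result \cite[Theorem~1.3]{XYY24} and of its extension to vector bundles.

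\begin{thm}[Xiong--Yang--Yau]\label{metrics}
Let $g$ and $h$ be Hermitian metrics on a compact complex manifold $M$. Assume that each non-zero $v\in T^{1,0}M$ admits a vector $w\in T^{1,0}M$ at the same point with
\begin{equation}\label{hyp0}
R^g(w,\bar w,v,\bar v)>0
\quad\text{and}\quad
R^h(w,\bar w,v,\bar v)\le R^g(w,\bar w,v,\bar v).
\end{equation}
Then $\om_h\le\om_g$.
\end{thm}

\noindent Taking $w=v$, this applies when $0<R^g(v,\bar v,v,\bar v)$ and $R^h(v,\bar v,v,\bar v)\le R^g(v,\bar v,v,\bar v)$ for all $v\neq0$. The theorem has the following consequences \cite[Corollaries~1.4--1.6]{XYY24}.

\begin{cor}\label{comparison}
In the situation of Theorem~\ref{metrics},
\[
\mathrm{diam}(M,h)\le\mathrm{diam}(M,g)
\quad\text{and}\quad
\mathrm{Vol}(M,h)\le\mathrm{Vol}(M,g).
\]
If $w$ can always be chosen so that the second relation in \eqref{hyp0} is an equality, then $h=g$.
\end{cor}

The following setting is used throughout. The map $f:M\to N$ is holomorphic and $M$ is compact. The bundles $(E_1,G)\to M$ and $(E_2,H)\to N$ are Hermitian and holomorphic, with Chern curvature tensors $R^{E_1}$ and $R^{E_2}$. Finally, $\phi:E_1\to E_2$ is a holomorphic bundle map which covers $f$ and is not identically zero.

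\subsection{The Schwarz lemma for RC-positive bundles}

The general statement is \cite[Theorem~1.8]{XYY24}, which appears again there as Theorem~2.1.

\begin{thm}[Xiong--Yang--Yau]\label{main}
Let $\kappa\in\R$. Assume that for all $x\in M$, each non-zero $\xi\in(E_1)_x$ admits a vector $w\in T^{1,0}_xM$ with
\begin{equation}\label{hyp}
R^{E_1}(w,\bar w,\xi,\bar\xi)>0
\quad\text{and}\quad
R^{E_2}\bigl(f_*w,\bar{f_*w},\phi\xi,\bar{\phi\xi}\bigr)\le\kappa\,R^{E_1}(w,\bar w,\xi,\bar\xi).
\end{equation}
Then $\kappa>0$ and $\phi^*H\le\kappa\,G$.
\end{thm}

\noindent Our proof rests on the formula
\begin{equation}\label{max}
R(w,\bar w,\xi,\bar\xi)=\max_\gamma\left(-\frac{\p^2|\gamma|^2}{\p t\,\p\bar t}(0)\right),
\end{equation}
where $\gamma(t)$ runs over the holomorphic discs in the total space which pass through $\xi$ and whose projections have velocity $w$. The expression being maximized is linear in the metric, and $\phi$ carries discs to discs. So if $\phi^*H\le\mu G$ with equality at $\xi$, the curvatures at $\xi$ satisfy the opposite inequality. Together with \eqref{hyp}, this gives $\mu\le\kappa$.

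The shortest earlier proof of Theorem~\ref{main} known to us is the original one. It pulls $E_2$ and its connection back to $M$, extends a most stretched vector to a holomorphic section $s$ with $\nabla s=0$ at one point, and computes the complex Hessian of $\log(|\phi s|_H^2/|s|_G^2)$. Each of the two logarithms is expanded by the Bochner formula. This produces a gradient term of the wrong sign, which is absorbed by the Cauchy--Schwarz inequality. We keep the most stretched vector, and the maximizing disc in \eqref{max} takes the place of $s$. The pullback bundle, the quotient, both logarithmic expansions and the Cauchy--Schwarz step drop out. The only computation left is the proof of \eqref{max} from the definition of $R$.

The ingredients have a history. The identity behind \eqref{max} is the classical Bochner formula (see \cite{KW70}) along a disc. Logarithmic forms of \eqref{max} appear in Wu \cite{Wu73} for the holomorphic sectional curvature, and in Lempert \cite[Section~2]{Lem15}, who shows that $\log\|\phi\|$ is plurisubharmonic when $\phi$ decreases the normalized curvature. Testing a non-negative tensor at a null vector is the idea of Hamilton's maximum principle \cite{Ham82}. Our contribution is the observation that the linear form \eqref{max} matches the unnormalized hypothesis \eqref{hyp} and yields the theorem at once.

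Later work treats the case in which $\phi$ is the identity and the hypothesis is imposed on the trace $\tr_{\om_g}R$. Wang--Yang--Yau \cite{WYY26} use weights concentrating near the largest eigenvalue, and Xiong--Yang--Yau \cite{XYY26} use a parabolic comparison principle. Pang--Sha--Ren \cite{PSR26} use a Bochner formula for a truncated spectral function, which also reaches semipositive traces. The strictly positive case is recovered in Remark~\ref{traced}. For complete noncompact bases we refer to \cite{PSR26} and \cite{CD26}.

\subsection{Schwarz lemmas for other curvature bounds}

The same argument gives two more results of \cite{XYY24}. Fix Hermitian metrics $g$ on $M$ and $h$ on $N$, and write $\HSC(g,v)=R^g(v,\bar v,v,\bar v)/|v|_g^4$. The first result is \cite[Theorem~1.11]{XYY24}; the case $f=\mathrm{id}$, $\kappa=1$ is \cite[Theorem~1.7]{XYY24}.

\begin{thm}\label{negative}
Let $f$ be non-constant and let $\kappa\in\R$. Assume that
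\[
\HSC(h,f_*v)<0\quad\text{and}\quad\kappa\,\HSC(h,f_*v)\le\HSC(g,v)
\]
whenever $f_*v\neq0$. Then $\kappa>0$ and $f^*\om_h\le\kappa\,\om_g$.
\end{thm}

\noindent In the second result, the trace estimate is \cite[Theorem~1.13]{XYY24}, where it is derived from a separate Chern--Lu identity. The stronger operator estimate is due to Pang--Sha--Ren \cite{PSR26}.

\begin{thm}\label{constant}
Let $\lambda>0$ and $\kappa\in\R$. Assume that $\tr_{\om_g}R^{E_1}\ge\lambda\,\phi^*H$, and that $R^{E_2}(v,\bar v,\eta,\bar\eta)\le\kappa|v|_h^2|\eta|_H^2$ for all $v\in T^{1,0}N$ and $\eta\in E_2$ over a common point. Put $e=\max_M\tr_{\om_g}f^*\om_h$ and $r_0=\max_M\operatorname{rank}\phi$. Then $\kappa>0$,
\[
\phi^*H\le\frac{\kappa e}{\lambda}\,G
\quad\text{and}\quad
\tr_G\,\phi^*H\le\frac{\kappa e\,r_0}{\lambda}.
\]
\end{thm}

\section{Holomorphic discs and RC-positivity}

In this section we verify \eqref{max} and deduce Theorem~\ref{main}, Theorem~\ref{metrics} and Corollary~\ref{comparison}. For a real $C^2$ function $u$ near $0\in\C$, put
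\[
Lu=\frac{\p^2u}{\p t\,\p\bar t}(0)=\frac14\Delta u(0).
\]
Let $\pi:(E,G)\to X$ be a Hermitian holomorphic vector bundle, and let $\xi\in E_x$ and $w\in T_x^{1,0}X$. A \emph{disc of type $(w,\xi)$} is a holomorphic map $\gamma$ from a neighborhood of $0\in\C$ to $E$ with $\gamma(0)=\xi$ and $(\pi\circ\gamma)'(0)=w$. The value $w=0$ is allowed.

\begin{lemma}\label{disc}
Every disc $\gamma$ of type $(w,\xi)$ satisfies $-L|\gamma|_G^2\le R^E(w,\bar w,\xi,\bar\xi)$, and equality holds for at least one of them.
\end{lemma}

\begin{proof}
Take any holomorphic coordinates $z$ centered at $x$ and any holomorphic frame, so that $|s|_G^2=s^*G(z)s$ for column vectors $s$. Let $G_w=\sum w^i\p_iG$ and $G_{w\bar w}=\sum w^i\bar{w^j}\p_i\p_{\bar j}G$, evaluated at $x$. The Chern curvature is $\bar\p(G^{-1}\p G)$, that is,
\[
R^E(w,\bar w,\xi,\bar\xi)=-\xi^*G_{w\bar w}\,\xi+|G^{-1}G_w\xi|_G^2 .
\]
Write $\gamma(t)=(z(t),s(t))$ and $\eta=s'(0)$. Since $z(t)$ and $s(t)$ are holomorphic, the product rule gives
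\begin{align*}
L|\gamma|_G^2
&=\eta^*G\eta+\eta^*G_w\xi+\xi^*(G_w)^*\eta+\xi^*G_{w\bar w}\,\xi\\
&=|\eta+G^{-1}G_w\xi|_G^2-R^E(w,\bar w,\xi,\bar\xi).
\end{align*}
The square is non-negative, and it vanishes for $\gamma(t)=(tw,\ \xi-t\,G(x)^{-1}G_w\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
On the compact unit sphere bundle of $E_1$, the function $|\phi(\cdot)|_H^2$ attains its maximum $\mu>0$ at some $\xi\in(E_1)_x$. Then $\phi^*H\le\mu G$, so it suffices to show that $\mu\le\kappa$.

Given $w\in T_x^{1,0}M$, let $\gamma$ be a disc of type $(w,\xi)$ with equality in Lemma~\ref{disc}. Then $\phi\circ\gamma$ is a disc of type $(f_*w,\phi\xi)$ in $E_2$. The function $u=\mu|\gamma|_G^2-|\phi\circ\gamma|_H^2$ is non-negative and vanishes at $0$, so $Lu\ge0$. Hence
\begin{equation}\label{key}
\mu\,R^{E_1}(w,\bar w,\xi,\bar\xi)
=-\mu\,L|\gamma|_G^2
\le-L|\phi\circ\gamma|_H^2
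\le R^{E_2}\bigl(f_*w,\bar{f_*w},\phi\xi,\bar{\phi\xi}\bigr),
\end{equation}
where the last step is Lemma~\ref{disc} for $E_2$. For the vector $w$ supplied by \eqref{hyp}, the right side is at most $\kappa\,R^{E_1}(w,\bar w,\xi,\bar\xi)$, and $R^{E_1}(w,\bar w,\xi,\bar\xi)>0$. Thus $\mu\le\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{metrics} and Corollary~\ref{comparison}]
Theorem~\ref{main}, applied with $\kappa=1$ to the identity map $(T^{1,0}M,g)\to(T^{1,0}M,h)$, gives $\om_h\le\om_g$. Lengths of curves and volume forms are monotone in the metric, so the diameter and volume bounds follow. In the case of equality the hypothesis is symmetric in $g$ and $h$, and we also obtain $\om_g\le\om_h$.
\end{proof}

\section{Schwarz's lemma and other curvature bounds}

In this section we prove Theorems~\ref{negative} and~\ref{constant}. Let $\mu$, $x$ and $\xi$ be as in the proof of Theorem~\ref{main}, so that
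\[
|\xi|_G=1,\qquad|\phi\xi|_H^2=\mu>0,\qquad\phi^*H\le\mu G.
\]
No curvature assumption was used to obtain \eqref{key}, and it holds for every $w\in T_x^{1,0}M$.

\begin{proof}[Proof of Theorem~\ref{negative}]
Take $\phi=f_*:(T^{1,0}M,g)\to(T^{1,0}N,h)$. The hypothesis and \eqref{key} with $w=\xi$ give
\[
\mu\kappa\,\HSC(h,f_*\xi)\le\mu\,\HSC(g,\xi)\le\mu^2\,\HSC(h,f_*\xi).
\]
Dividing by the negative number $\mu\,\HSC(h,f_*\xi)$, we obtain $\kappa\ge\mu>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{constant}]
Sum \eqref{key} over a $g$-unitary basis $\{w_i\}$ of $T_x^{1,0}M$. By the two hypotheses,
\[
\lambda\mu^2\le\mu\sum_iR^{E_1}(w_i,\bar{w_i},\xi,\bar\xi)
\le\kappa\mu\sum_i|f_*w_i|_h^2
=\kappa\mu\,(\tr_{\om_g}f^*\om_h)(x).
\]
Thus $\kappa>0$ and $\mu\le\kappa e/\lambda$. At every point, $\phi^*H$ has at most $r_0$ non-zero eigenvalues relative to $G$, each at most $\mu$. This gives the trace estimate.
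\end{proof}

\begin{remark}\label{traced}
Let $G$ and $H$ be metrics on one bundle over $M$ with $\tr_{\om_g}R^G>0$ and $\tr_{\om_g}R^H\le\kappa\,\tr_{\om_g}R^G$. The same summation with $\phi=\mathrm{id}$ yields
\[
\mu\,(\tr_{\om_g}R^G)(\xi,\bar\xi)\le(\tr_{\om_g}R^H)(\xi,\bar\xi)\le\kappa\,(\tr_{\om_g}R^G)(\xi,\bar\xi).
\]
Hence $H\le\kappa G$. For K\"ahler $g$, this is the comparison theorem of \cite{WYY26}.
\end{remark}

\begin{thebibliography}{WYY26}

\bibitem[Ahl38]{Ahl38}
L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[CCL79]{CCL79}
Z.~Chen, S.-Y. Cheng and Q.~Lu, \emph{On the Schwarz lemma for complete K\"ahler manifolds}, Sci. Sinica \textbf{22} (1979), 1238--1247.

\bibitem[CD26]{CD26}
\emph{Curvature decay and metric rigidity on complete noncompact K\"ahler manifolds}, preprint, arXiv:2612.30166.

\bibitem[Ham82]{Ham82}
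R.~S. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[KW70]{KW70}
S.~Kobayashi and H.~Wu, \emph{On holomorphic sections of certain hermitian vector bundles}, Math. Ann. \textbf{189} (1970), 1--4.

\bibitem[Lem15]{Lem15}
L.~Lempert, \emph{A maximum principle for Hermitian (and other) metrics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2193--2200; arXiv:1309.2972.

\bibitem[Ni21]{Ni21}
L.~Ni, \emph{Liouville theorems and a Schwarz lemma for holomorphic mappings between K\"ahler manifolds}, Comm. Pure Appl. Math. \textbf{74} (2021), 1100--1126.

\bibitem[PSR26]{PSR26}
X.~Pang, Y.~Sha and X.-A. Ren, \emph{Spectral Schwarz lemmas and parallel obstructions to metric comparison}, arXiv:2610.23011.

\bibitem[Roy80]{Roy80}
H.~L. Royden, \emph{The Ahlfors--Schwarz lemma in several complex variables}, Comment. Math. Helv. \textbf{55} (1980), 547--558.

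\bibitem[WYY26]{WYY26}
M.~Wang, X.~Yang and S.-T. Yau, \emph{Existence of Hermitian metrics with prescribed Hermitian-Yang-Mills tensors I}, arXiv:2603.10611.

\bibitem[Wu73]{Wu73}
H.~Wu, \emph{A remark on holomorphic sectional curvature}, Indiana Univ. Math. J. \textbf{22} (1973), 1103--1108.

\bibitem[XYY24]{XYY24}
Z.~Xiong, X.~Yang and S.-T. Yau, \emph{RC-positivity, Schwarz's lemma and comparison theorems}, arXiv:2412.02553.

\bibitem[XYY26]{XYY26}
Z.~Xiong, X.~Yang and S.-T. Yau, \emph{The prescribed Hermitian-Yang-Mills flow I}, arXiv:2606.21062.

\bibitem[Yan18]{Yan18}
X.~Yang, \emph{RC-positivity, rational connectedness and Yau's conjecture}, Camb. J. Math. \textbf{6} (2018), 183--212.

\bibitem[Yau78]{Yau78}
S.-T. Yau, \emph{A general Schwarz lemma for K\"ahler manifolds}, Amer. J. Math. \textbf{100} (1978), 197--203.

\end{thebibliography}

\end{document}
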